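# Non-concentration and large-data global solutions for the self-consistent chemotaxis–fluid system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Peng and Xiang proved global regularity for the self-consistent chemotaxis–Navier–Stokes system in $\mathbb R^2$, and for its Stokes version in $\mathbb R^3$, when the initial signal is small. In the plane we replace smallness by a one-dimensional Hardy inequality for the sensitivity $\chi$. This gives global solutions for all initial data and all consumption rates when, for example, $|\chi(s)|\le 1/s$. For arbitrary $\chi$ we show that blow-up forces the kinetic energy to be unbounded. It follows that the standard chemotaxis–Navier–Stokes system in $\mathbb R^2$ is globally regular without smallness or structural conditions, even for matrix-valued $\chi$. The main tool is a non-concentration estimate for Fokker–Planck equations with large critical drift. We also enlarge the admissible data in $\mathbb R^3$.

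## 1. Introduction

### 1.1 Setting

Write $\mathcal L=\partial_t+u\cdot\nabla-\Delta$. On $\mathbb R^d$, $d\in\{2,3\}$, consider
$$
\begin{cases}
\mathcal Ln=-\nabla\cdot(nb), & b=\chi(c)\nabla c+g_1,\\
\mathcal Lc=-nf(c),\\
\partial_tu+\kappa\, u\cdot\nabla u-\Delta u+\nabla P=F,\qquad & F=\theta\, n\chi(c)\nabla c+ng_2,\\
\nabla\cdot u=0 .
\end{cases}\tag{1.1}
$$
The *self-consistent system* of [5] is the case $\theta=1$, $g_1=g_2=-\nabla\phi$. The *standard system* of Tuval et al. [15] is the case $\theta=0$, $g_1=0$, $g_2=-\nabla\phi$.

Throughout, $m\ge3$ is an integer, $\kappa\in\mathbb R$, $|\theta|\le1$, and we assume:

- $\chi\in C^m([0,\infty))$ is scalar or $d\times d$ matrix valued, with operator norm $|\chi|$.
- $f\in C^m([0,\infty))$, $f\ge0$, $f(0)=0$, and $g_1,g_2\in W^{m-1,\infty}(\mathbb R^d;\mathbb R^d)$.
- $(n_0,c_0,u_0)\in X^m:=H^{m-1}\times H^m\times H^m$, with $0\le n_0\in L^1$, $c_0\geq 0$ and $\nabla\cdot u_0=0$.

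These assumptions follow from those of [5]. Fix $M>0$ with $c_0\le M$, normally $M=\|c_0\|_\infty$. Put $\mu=\|n_0\|_1$, $f_\infty=\max_{[0,M]}f$ and $\chi_\infty=\max_{[0,M]}|\chi|$.

There is a unique maximal solution in $C([0,T^*);X^m)\cap L^2_{\rm loc}([0,T^*);X^{m+1})$; see Section 2. We call it *global* if $T^*=\infty$.

### 1.2 Previous results

**The self-consistent system.** Carrillo, Peng and Xiang [5, Theorems 1.3 and 1.4] proved global existence for small $M$, when $d=2$ and when $d=3$, $\kappa=0$. Their proof uses their Lemma 4.1 with $p=4$, whose conditions force $\chi_\infty M\le1/144$. They also gave continuation criteria that require a Serrin-type bound on $\nabla c$.

Li, Yu and Huang [9] treated bounded domains, again for small $M$. Large-data weak solutions are known with porous-medium cell diffusion [7, 16]. I know of no large-data global result with linear diffusion.

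**The standard system.** In two dimensions, large-data regularity is known under structural relations between a scalar $\chi$ and $f$ [6, 17]. Shi, Wang and Yang [13] recently proved it in $\mathbb R^3$ for $\kappa=0$, $\chi=1$ and $f(c)=c$. Their fluid is driven by buoyancy alone, and their proof uses a critical a priori bound on $u$ that is not known when $\theta\ne0$.

For matrix-valued sensitivities, the known results give classical solutions for small signals [3], or generalized solutions for large data [8, 18]. Large-data classical solutions are known for models with an elliptic signal equation [1, 2].

### 1.3 New results

**Theorem A.** *Let $d=2$. The solution of (1.1) is global if*
$$
\int_0^M|\chi|^2\xi^2\,ds\le4\int_0^M(\xi')^2\,ds\qquad\text{for all }\xi\in H^1_0(0,M).\tag{D}
$$

No condition is placed on the size of $n_0$, $u_0$, $f$ or $\phi$.

**Corollary.** *The self-consistent chemotaxis–Navier–Stokes system in $\mathbb R^2$ has a global solution for **all** initial data in each of the following cases:*

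1. *$|\chi(s)|\le1/s$ for $s>0$. This includes the Weber–Fechner law $\chi_0/(\alpha+s)$ with $\alpha>0$ and $|\chi_0|\le1$.*
2. *$|\chi(s)|\le2\pi\alpha/(\alpha+s)^2$ for some $\alpha>0$ (the receptor law).*
3. *$\int_0^\infty s|\chi(s)|^2ds\le4$.*

*For any other $\chi$, the condition $\chi_\infty M\le2\pi$ suffices.*

*Proof.* We check (D). Case 1 is Hardy's inequality. In case 2, the function $Y=(\alpha+s)\sin\frac{\pi s}{\alpha+s}$ is positive on $(0,\infty)$ and solves $-Y''=VY$ with $V=\pi^2\alpha^2(\alpha+s)^{-4}$. Hence
$$\int\big((\xi')^2-V\xi^2\big)=\int Y^2\big((\xi/Y)'\big)^2\ge0\qquad\text{for }\xi\in C_c^\infty(0,M).$$
Case 3 follows from $\xi(s)^2\le s\int(\xi')^2$. The last claim is Poincaré's inequality. ∎

**Theorem B.** *Let $d=2$, and let $\chi$, $f$, $g_1$, $g_2$ and the initial data be arbitrary.*

*(a) If $T^*<\infty$, then $\limsup_{t\uparrow T^*}\|u(t)\|_2=\infty$.*

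*(b) There is $\theta_0>0$, depending on the coefficients and data, such that the solution is global for $|\theta|\le\theta_0$. In particular, the standard system is globally regular for all data, all $f$, and all scalar or matrix-valued $\chi$.*

*(c) For $\theta=1$, the solution with data $(\varepsilon n_0,c_0,u_0)$ is global whenever $0<\varepsilon\le\theta_0$.*

**Theorem C.** *Let $d=3$ and $\kappa=0$. The solution of (1.1) is global if*
$$
\int_0^M|\chi|^2\xi^2\,ds\le\frac83\int_0^M(\xi')^2\,ds\qquad\text{for all }\xi\in H^1(0,M)\text{ with }\xi(M)=0.\tag{N}
$$
*In particular, $\chi_\infty M\le\pi\sqrt{2/3}$ suffices.*

**What is not proved.** For $\theta=1$ the restriction on $c_0$ is not removed for every $\chi$. The planar case of constant $\chi$, with $|\chi|M>2\pi$ and large $n_0$, remains open; Theorem B(a) reduces it to an energy bound. In three dimensions, (N) restricts $M$ unless $\chi\equiv0$.

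### 1.4 Method

Estimates of $\int n^q$ with a signal-dependent weight were used for consumption models by Tao [14]. Trigonometric weights give the constant $\pi\sqrt{2/d}$ in fluid-free problems [19], and Theorem C adapts that method. The method needs a monotone weight, so that consumption has a favourable sign. This confines it to bounded ranges of $M$.

Theorem A uses a non-monotone weight. The price is a scale-critical term $\int n^{q+1}$ with a large coefficient. We absorb it by first proving that $n$ is uniformly integrable (Proposition 3). This is the main new step, and it also yields Theorem B.

Its proof combines three known ideas: the relative entropy identity [10], a logarithmic estimate with the Moser–Trudinger inequality as in [8, 18], and a Doeblin-type splitting, which we iterate over time scales.

## 2. Preliminaries

### 2.1 Local theory

Extend $\chi$ and $f$ to $C^m$ functions on $\mathbb R$, and apply the Leray projection $\mathbb P$ to the fluid equation. Then (1.1) takes the form $\partial_tU-\Delta U=\mathcal N(U)$. Since $H^{m-1}$ is an algebra, $\mathcal N:X^m\to X^{m-1}$ is Lipschitz on bounded sets.

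The contraction principle gives the maximal solution, whose $X^m$ norm is unbounded if $T^*<\infty$; compare [5, Lemma 2.3]. As in [5, Lemma 2.4],
$$
n\ge0,\qquad\|n(t)\|_1=\mu,\qquad0\le c\le M .
$$
Testing the second equation by $c$ gives
$$
2\int_0^t\|\nabla c\|_2^2\le\|c_0\|_2^2.\tag{2.1}
$$

**Lemma 1.** *Let $d/2<q<\infty$ and $d<r<\infty$. If $T^*<\infty$, then $\sup_{t<T^*}(\|n\|_q+\|u\|_r)=\infty$.*

*Proof.* Put $Q(t)=1+\|n\|_\infty^{1/2}+\|\nabla c\|_\infty+\|u\|_\infty$. If $Q$ were bounded, the tame product and composition estimates would give $\|\mathcal N(U)\|_{X^{m-1}}\le C\|U\|_{X^m}$. The $X^m$ energy estimate and Gronwall's lemma would then exclude blow-up. So there are times $t\uparrow T^*$ at which $Q:=Q(t)=\max_{[0,t]}Q(\cdot)\to\infty$.

Suppose that $\|n\|_q+\|u\|_r$ is bounded. Set $\ell=\max(q,r)$ and $\beta=(\min(2q,r)-d)/\ell>0$. By interpolation,
$$
n_*:=\sup_{[0,t]}\|n\|_\ell\le CQ^{2-d/\ell-\beta},\qquad u_*:=\sup_{[0,t]}\|u\|_\ell\le CQ^{1-d/\ell-\beta}.
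$$
For $j=0,1$, the operators $\nabla^je^{s\Delta}$ and $\nabla^je^{s\Delta}\mathbb P$ map $L^\ell$ to $L^\infty$ with norm at most $Cs^{-j/2-d/(2\ell)}$. This is integrable at $0$ because $\ell>d$.

Fix $R>0$ and let $\tau=R^2Q^{-2}$, which is less than $t$ for large $Q$. Duhamel's formula on $[t-\tau,t]$ gives
$$
\begin{aligned}
\|n(t)\|_\infty&\le C\tau^{-d/(2\ell)}(1+\tau^{1/2}Q)\,n_*\le C_RQ^{2-\beta},\\
\|\nabla c(t)\|_\infty&\le CM\tau^{-1/2}+C\tau^{1/2-d/(2\ell)}(Qu_*+n_*)\le CMQ/R+C_RQ^{1-\beta},\\
\|u(t)\|_\infty&\le C\tau^{-d/(2\ell)}\big((1+\tau^{1/2}Q)u_*+\tau Qn_*\big)\le C_RQ^{1-\beta}.
\end{aligned}
$$
With $R=2CM$ we get $Q/2\le1+C_RQ^{1-\beta/2}$, which contradicts $Q\to\infty$. ∎

### 2.2 A weighted inequality

Let $I\subset[0,T^*)$ be a compact interval. On $I$ the fields $u$ and $b$ are bounded, and $\nabla\cdot b\in L^\infty_t(L^4+L^\infty)$. Hence the *linear* equation
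$$
\mathcal L\rho=-\nabla\cdot(\rho b)\tag{2.2}
$$
has a unique solution in $H^1_tL^2\cap L^2_tH^2\subset C_tH^1$ for each nonnegative datum in $L^1\cap H^1$. It preserves nonnegativity and mass. "Solution of (2.2)" always refers to this class, which contains $n$.

A *weight* on $I$ is a function $h\ge1$ such that $h$, $\nabla h$ and $\mathcal Lh$ are bounded and $\partial_th,\nabla^2h\in L^2_{\rm loc}$. Given $\Phi$, set $G(w)=w\Phi'(w)-\Phi(w)$. For $w=\rho/h$, the chain rule gives the following identity, whether or not $\rho$ solves (2.2):
$$
\mathcal L\big(h\Phi(w)\big)=\Phi'(w)\mathcal L\rho-G(w)\mathcal Lh-h\Phi''(w)|\nabla w|^2.\tag{2.3}
$$

For $1<q<2$ we use two convex functions with $\Phi(0)=\Phi'(0)=0$:
$$
\Phi(w)=w^q,\qquad G(w)=(q-1)w^q;\tag{2.4}
$$
$$
\Phi''(w)=\frac{qw^{q-2}}{1+w^q},\qquad G(w)=\log(1+w^q).\tag{2.5}
$$
Both satisfy $w^2\Phi''\le qG$.

**Lemma 2.** *Let $p>q$ and $\nu=\frac12(1-q/p)$, and let $\Phi$ be given by (2.4) or (2.5). Let $\rho$ solve (2.2), let $h$ be a weight, and let $b=b_1+b_2$ with $b_1,b_2$ bounded. Then, in time-integrated form,*
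$$
\frac d{dt}\int h\Phi(w)+\nu\int h\Phi''(w)|\nabla w|^2+\int G(w)\Big(\mathcal Lh-\frac p4|b_1|^2h\Big)\le\frac1{4\nu}\int hw^2\Phi''(w)|b_2|^2 .
$$

*Proof.* Integrating (2.3) and using $\nabla\cdot u=0$ gives
$$
\frac d{dt}\int h\Phi(w)=\int h\Phi''(w)\big(w\,b\cdot\nabla w-|\nabla w|^2\big)-\int G(w)\mathcal Lh.\tag{2.6}
$$
By Young's inequality,
$$
w\,b\cdot\nabla w\le\Big(\frac qp+\nu\Big)|\nabla w|^2+\frac p{4q}w^2|b_1|^2+\frac1{4\nu}w^2|b_2|^2 .
$$
The claim follows from $w^2\Phi''\le qG$.

To justify the computation at $w=0$, replace $\Phi''$ by $\min(\Phi'',j)$, keeping $\Phi(0)=\Phi'(0)=0$. Apply (2.6) and Young's inequality, and let $j\to\infty$ before using $w^2\Phi''\le qG$. The dissipation converges monotonically. All other integrands are dominated by $Cw^q\in L^1$. ∎

### 2.3 Two planar inequalities

Let $0\le v\in H^1(\mathbb R^2)$ with $0<|\{v>0\}|<\infty$. Moser's inequality [11], after symmetrization, states that
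$$\int_{\{v>0\}}\exp\big(4\pi v^2/\|\nabla v\|_2^2\big)\le C|\{v>0\}|.$$
Apply it to $v=\log_+w$, where $0\le w\in L^1\cap H^1$. Since $|\{w>1\}|\le\|w\|_1$ and $2v\le4\pi v^2/\|\nabla v\|_2^2+\|\nabla v\|_2^2/(4\pi)$, we obtain
$$
\int w^2\le C\|w\|_1\exp\Big(\frac1{4\pi}\int_{\{w>1\}}\frac{|\nabla w|^2}{w^2}\Big).\tag{2.7}
$$

Next let $1\le q\le2$ and $N>0$. Apply the Sobolev inequality $\|y\|_2\le\|\nabla y\|_1$ to $y=(w^{(q+1)/2}-N^{(q+1)/2})_+$, and then the Cauchy–Schwarz inequality. This gives
$$
\int w^{q+1}\le2N^q\int w+C\Big(\int_{\{w>N\}}w\Big)\int_{\{w>N\}}w^{q-2}|\nabla w|^2.\tag{2.8}
$$

## 3. Non-concentration

Let $d=2$ and $T<T^*$. For $p>1$ and $B\ge1$, consider the following hypothesis.

> **(W)** For every closed interval $I\subset[0,T]$ there are a splitting $b=b_1+b_2$ into bounded fields and a weight $h$ on $I$ such that
> $$1\le h\le B,\qquad\mathcal Lh\ge\frac p4|b_1|^2h,\qquad\int_I\|b_2\|_2^2\,dt\le B|I| .$$

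The splitting and the weight may depend on $I$. The constant $B$ may be large.

**Proposition 3.** *Under (W),*
$$
\sup_{t\le T}\int_{\{n(t)>N\}}n(t)\le\omega(N),\qquad\text{where }\omega(N)\to0\text{ as }N\to\infty.
$$
*The function $\omega$ depends only on $p$, $B$, $\|n_0\|_1$ and $\|n_0\|_2$. In particular it does not depend on $u$.*

*Proof.* Fix $q\in(1,\min(p,2))$ and take $\Phi$ from (2.5). Constants in this proof depend only on $p$ and $B$.

**Step 0: basic inequalities.** We have
$$
\Phi(w)\le\frac{w^q}{q-1},\qquad w\le1+\frac{\Phi(w)}{\Phi(1)},\qquad w^2\Phi''(w)\le q,
$$
and $w^2\Phi''(w)\ge\frac12$ for $w\ge1$.

The number $a=\int_0^\infty\Phi''$ is finite. Put $\Psi(w)=aw-\Phi(w)$. Its derivative $\Psi'(w)=\int_w^\infty\Phi''$ is comparable to $(1+w)^{-1}$. Hence, for $y\ge0$ and $1\le h\le B$,
$$
C^{-1}\log(1+y)\le h\Psi(y/h)\le C\log(1+y).\tag{3.1}
$$

Let $\rho$ solve (2.2) on $I=[s,t]\subset[0,T]$, and let $\tau=t-s$. Take $h$ from (W), and for $\eta>0$ put $w=\rho/(\eta h)$. Lemma 2, applied to $\rho/\eta$, gives for $s\le t_1\le t_2\le t$
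$$
\int h\Phi(w)\Big|_{t_2}+\nu\int_{t_1}^{t_2}\!\!\int\Phi''(w)|\nabla w|^2\le\int h\Phi(w)\Big|_{t_1}+C\tau.\tag{3.2}
$$
The constant is independent of $\eta$ and $\rho$. Since $\int hw=\|\rho\|_1/\eta$ is constant in time, (3.2) is equivalent to
$$
\int h\Psi(w)\Big|_{t_1}+\nu\int_{t_1}^{t_2}\!\!\int\Phi''(w)|\nabla w|^2\le\int h\Psi(w)\Big|_{t_2}+C\tau.\tag{3.3}
$$
Also $\rho=\eta hw\le\eta B+C\eta h\Phi(w)$. So (3.2) gives, for every measurable $E\subset\mathbb R^2$ and every $\eta>0$,
$$
\int_E\rho(t)\le C\eta\,(|E|+t-s)+C\eta^{1-q}\|\rho(s)\|_q^q.\tag{3.4}
$$

In Steps 1–3 we normalize $\|\rho\|_1=1$.

**Step 1: the solution is spread out at some time.** Take $\eta=1/\tau$. Then $\int w\le\tau$ and $\int h\Psi(w)\le a\tau$. By (3.3), there is $s'\in[s,s+\tau/2]$ at which $\int\Phi''(w)|\nabla w|^2\le C$. At that time (2.7) gives $\int w^2\le C\tau$. Therefore
$$
\|\rho(s')\|_2^2\le C_1/\tau.\tag{3.5}
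$$

**Step 2: a fixed fraction of the mass stays spread out.** We claim that there are $\delta\in(0,1)$ and $K$, depending only on $p$ and $B$, such that
$$
\int\min\big(\rho(t'),K/\tau\big)\ge\delta\qquad\text{for all }t'\in[s+\tau/2,t].\tag{3.6}
$$

By (3.5), the set $\{\tau\rho(s')\le2C_1\}$ carries mass at least $\frac12$. Concavity of the logarithm then gives, for any $\delta>0$,
$$
\int\log\Big(1+\frac{\tau\rho(s')}\delta\Big)\ge\frac\tau{4C_1}\log\Big(1+\frac{2C_1}\delta\Big).
$$
Apply (3.3) with $\eta=\delta/\tau$, $t_1=s'$ and $t_2=t'$, and use (3.1). We get
$$
\int\log\Big(1+\frac{\tau\rho(t')}\delta\Big)\ge\tau\Big[C^{-1}\log\Big(1+\frac{2C_1}\delta\Big)-C\Big],
$$
with $C$ independent of $\delta$. Fix $\delta\in(0,1)$ so small that the right side is at least $2\tau$.

Now fix $K$ such that $\log(1+y/\delta)\le y$ for $y\ge K$. The set $\{\tau\rho(t')>K\}$ contributes at most $\tau$ to the left side. Its complement contributes at most $\frac\tau\delta\int\min(\rho(t'),K/\tau)$. This proves (3.6).

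**Step 3: iteration over scales.** For $0<\varepsilon\le1$, let $\Omega(\varepsilon)\in[0,1]$ be the supremum of $\int_E\rho(t)$ over

- all $0\le s<t\le T$,
- all unit-mass solutions $\rho$ of (2.2) on $[s,t]$, and
- all measurable sets with $|E|\le\varepsilon(t-s)$.

We claim that for $0<\sigma\le\frac12$,
$$
\Omega(\sigma\varepsilon)\le(1-\delta)\,\Omega(\varepsilon)+C\sigma^{1-1/q}.\tag{3.7}
$$

Let $|E|\le\sigma\varepsilon\tau$ and $t'=t-\sigma\tau$. By linearity, $\rho=\rho_1+\rho_2$ on $[t',t]$, where $\rho_1$ and $\rho_2$ solve (2.2) with
$$
\rho_1(t')=\min(\rho(t'),K/\tau),\qquad\rho_2(t')=(\rho(t')-K/\tau)_+ .
$$
Both data are nonnegative and lie in $L^1\cap H^1$.

By (3.6), $\rho_2$ has mass at most $1-\delta$. Since $|E|\le\varepsilon(t-t')$, the definition of $\Omega$ gives
$$\int_E\rho_2(t)\le(1-\delta)\Omega(\varepsilon).$$
For $\rho_1$ we have $\|\rho_1(t')\|_q^q\le(K/\tau)^{q-1}$. Apply (3.4) on the short interval $[t',t]$ with $\eta=\sigma^{-1/q}/\tau$. This gives $\int_E\rho_1(t)\le C\sigma^{1-1/q}$, and (3.7) follows.

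Iterating (3.7) gives $\Omega(\sigma^k)\le(1-\delta)^k+C\delta^{-1}\sigma^{1-1/q}$ for integers $k\geq1$. Taking $\sigma=e^{-k}$ and using that $\Omega$ is nondecreasing, we find
$$
\Omega(\varepsilon)\le C\exp\big(-C^{-1}\sqrt{\log(1/\varepsilon)}\big).\tag{3.8}
$$

**Step 4: conclusion.** Let $|E|\le\varepsilon\le1$. If $t\ge\sqrt\varepsilon$, then $\int_En(t)\le\mu\,\Omega(\sqrt\varepsilon)$. If $t\le\sqrt\varepsilon$, then (3.4) with $s=0$ and $\eta=\varepsilon^{-1/4}$ gives
$$\int_En(t)\le C\varepsilon^{1/4}+C\varepsilon^{(q-1)/4}\|n_0\|_q^q.$$
By (3.8), both bounds tend to zero with $\varepsilon$. Finally take $E=\{n(t)>N\}$, which has measure at most $\mu/N$. ∎

## 4. Bounded kinetic energy prevents blow-up

In this section and in Section 6, constants may depend on $\chi$, on the initial data, on $M$, on $T_0$, and on upper bounds for $f_\infty$ and $\|g_i\|_\infty$. They do not depend on $\theta$ or $T$.

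**Proposition 4.** *Let $d=2$, $T<T^*$ and $T\le T_0<\infty$. If $\|u(t)\|_2\le A$ on $[0,T]$, then*
$$
\sup_{[0,T]}\big(\|n\|_2+\|\nabla u\|_2\big)+\|n\nabla c\|_{L^2((0,T)\times\mathbb R^2)}\le C_*(A).
$$

*Proof.* Here constants may also depend on $A$.

**Step 1: (W) holds.** Given $I=[s,t]$, let $s_0=\max(0,s-|I|)$. Let $\bar c$ solve the heat equation with $\bar c(s_0)=c(s_0)$. On $I$ we have $|\nabla\bar c|\le CM|I|^{-1/2}$ if $s_0>0$, and $|\nabla\bar c|\le\|\nabla c_0\|_\infty$ if $s_0=0$.

The difference $z=\bar c-c$ satisfies $|z|\le M$, $z(s_0)=0$ and
$$\partial_tz-\Delta z=\nabla\cdot(cu)+nf(c).$$
Testing by $z$ gives
$$
\frac d{dt}\|z\|_2^2+\|\nabla z\|_2^2\le M^2A^2+2Mf_\infty\mu .
$$
Since $t-s_0\le2|I|$, we get $\int_I\|\nabla z\|_2^2\le C|I|$.

Set $b_1=\chi(c)\nabla\bar c+g_1$ and $b_2=-\chi(c)\nabla z$. As $|I|\le T_0$, we have $|b_1|^2\le C_2/|I|$ on $I$. Thus (W) holds with $p=2$ and $h(t')=\exp(C_2(t'-s)/|I|)$, and Proposition 3 applies.

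**Step 2: entropy estimate.** Put
$$
S=\int\big((1+n)\log(1+n)-n\big)\ge0,\qquad D=\int\frac{|\nabla n|^2}{1+n}.
$$
We use the Gagliardo–Nirenberg inequalities $\|\nabla c\|_4^2\le CM\|\Delta c\|_2$ and $\|u\|_4^2\le CA\|\nabla u\|_2$. We also use $\int(u\cdot\nabla c)\Delta c=-\int\nabla u:\nabla c\otimes\nabla c$.

Testing the three equations by $\log(1+n)$, $-\Delta c$ and $u$ gives
$$
\begin{aligned}
S'+\tfrac12D&\le\tfrac12\int n|b|^2\le C\|n\|_2\|\Delta c\|_2+C,\\
\frac d{dt}\|\nabla c\|_2^2+\|\Delta c\|_2^2&\le C_3\|\nabla u\|_2^2+C\|n\|_2^2,\\
\frac d{dt}\|u\|_2^2+2\|\nabla u\|_2^2&\le C\|n\|_2\big(\|u\|_2+\|u\|_4\|\nabla c\|_4\big)\\
&\le C\|n\|_2\big(1+\|\nabla u\|_2+\|\Delta c\|_2\big).
\end{aligned}
$$
Let $\mathcal E=S+\|\nabla c\|_2^2+C_3\|u\|_2^2$. Adding these inequalities and using Young's inequality,
$$
\mathcal E'+\tfrac12\big(D+\|\Delta c\|_2^2+C_3\|\nabla u\|_2^2\big)\le C\|n\|_2^2+C .
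$$
By (2.8) with $q=1$ and Proposition 3,
$$\|n\|_2^2\le2N\mu+C\omega(N)D\qquad\text{for }N\ge1.$$
For large $N$ the last term is absorbed on the left. Hence $\int_0^T\|\nabla c\|_4^4\le C\int_0^T\|\Delta c\|_2^2\le C$.

**Step 3: higher bounds.** Test the first equation by $n$ and use $\|n\|_4^2\le C\|n\|_2\|\nabla n\|_2$. Then
$$
\frac d{dt}\|n\|_2^2+\|\nabla n\|_2^2\le\|nb\|_2^2\le\tfrac12\|\nabla n\|_2^2+C\big(1+\|\nabla c\|_4^4\big)\|n\|_2^2 .
$$
By Gronwall's lemma, $n$ is bounded in $L^\infty_tL^2\cap L^2_tH^1\subset L^4_tL^4$. So $n\nabla c$ and $F$ are bounded in $L^2_tL^2$.

In the plane $\int(u\cdot\nabla u)\cdot\Delta u=0$. Hence $\frac d{dt}\|\nabla u\|_2^2\le\|F\|_2^2$, which completes the proof. ∎

**Proof of Theorem B(a).** Suppose that $T^*<\infty$ and that $\|u\|_2$ is bounded on $[0,T^*)$. Proposition 4 with $T_0=T^*$ bounds $\|n\|_2+\|u\|_4$ on $[0,T^*)$. This contradicts Lemma 1. ∎

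## 5. Proofs of Theorems A and C

Assume (D) if $d=2$ and (N) if $d=3$. Suppose, for a contradiction, that $T^*<\infty$. Constants in this section may depend on $T^*$.

### 5.1 The weight

**Lemma 5.** *For every $M'\in(0,M)$ there are $p>d/2$, $\varepsilon>0$ and $Y\in C^2([0,M'])$ with*
$$
Y\ge1,\qquad-Y''=\Big(\frac p4|\chi|^2+2\varepsilon\Big)Y.
$$
*Under (N) we may also require $Y'\le0$.*

*Proof.* Both hypotheses say that the form $\int_0^M\big((\xi')^2-\frac d8|\chi|^2\xi^2\big)$ is nonnegative on the corresponding space. Let $Y_0$ solve $-Y_0''=\frac d8|\chi|^2Y_0$, with $(Y_0,Y_0')(0)=(0,1)$ under (D) and $(Y_0,Y_0')(0)=(1,0)$ under (N).

Suppose that $Y_0(s_1)=0$ for some $s_1\in(0,M)$. Then $\xi=Y_0\mathbf 1_{[0,s_1]}$ is admissible, and integration by parts shows that the form vanishes at $\xi$. So $\xi$ is a minimizer and solves the differential equation on $(0,M)$. It vanishes on $(s_1,M)$, so it vanishes identically, which is false. Hence $Y_0>0$ on $(0,M']$.

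Now take $p-d/2$ and $\varepsilon$ small and positive, and let $Y$ solve the stated equation with the same initial values as $Y_0$. Under (D), also replace $Y(0)=0$ by a small positive value. By continuous dependence in $C^1$, $Y>0$ on $[0,M']$; under (D) we use that $Y'>0$ near $0$.

Multiply $Y$ by a constant to get $Y\ge1$. Under (N), $Y$ is concave with $Y'(0)=0$, so $Y'\le0$. ∎

We have $\mathcal Lc\le0$, and $c(t)$ vanishes at infinity. The strong maximum principle therefore gives $\|c(t)\|_\infty<M$ for $t>0$. After restarting at a small positive time and decreasing $M$, we may assume that **the function $Y$ of Lemma 5 exists on all of $[0,M]$**.

By Young's inequality there is $\gamma\ge0$ such that
$$
\frac p4\big(|\chi(s)|y+\|g_1\|_\infty\big)^2\le\Big(\frac p4|\chi(s)|^2+\varepsilon\Big)y^2+\gamma\qquad(0\le s\le M,\ y\ge0).\tag{5.1}
$$
For $h=e^{\gamma t}Y(c)$, the identity $\mathcal LY(c)=-Y''(c)|\nabla c|^2-Y'(c)nf(c)$ and (5.1) give
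$$
\mathcal Lh-\frac p4|b|^2h\ge\varepsilon|\nabla c|^2-e^{\gamma t}Y'(c)\,nf(c).
$$

Fix $q\in(d/2,\min(p,2))$ and put $w=n/h$. Lemma 2 with $\Phi=w^q$ and $b_2=0$ yields
$$
\frac d{dt}\int hw^q+C^{-1}\int\big(w^{q-2}|\nabla w|^2+w^q|\nabla c|^2\big)\le C\,\|(Y')_+\|_\infty\int w^{q+1}.\tag{5.2}
$$
In both dimensions we will deduce from (5.2) that
$$
\sup_{t<T^*}\|n\|_q+\int_0^{T^*}\!\!\int n^q|\nabla c|^2<\infty.\tag{5.3}
$$
By Hölder's inequality, $\|n\nabla c\|_q\le\|n\|_q^{1-q/2}\|n^{q/2}\nabla c\|_2$. So (5.3) implies
$$
F\in L^2(0,T^*;L^q).\tag{5.4}
$$

### 5.2 Proof of Theorem C

Here $Y'\le0$, so the right side of (5.2) vanishes. Thus (5.3) and (5.4) hold, with $q>3/2$.

Choose $r>3$ such that $\lambda:=\frac32(\frac1q-\frac1r)<\frac12$. Since $\kappa=0$,
$$
\|u(t)\|_r\le\|u_0\|_r+C\int_0^t(t-s)^{-\lambda}\|F(s)\|_q\,ds .
$$
By the Cauchy–Schwarz inequality and (5.4), this is bounded on $[0,T^*)$. That contradicts Lemma 1.

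The explicit condition $\chi_\infty M\le\pi\sqrt{2/3}$ implies (N), because $\int_0^M\xi^2\le(2M/\pi)^2\int_0^M(\xi')^2$ when $\xi(M)=0$. ∎

### 5.3 Proof of Theorem A

Now $Y'$ may be positive, and no bound on $u$ is available yet. We verify (W) with a constant independent of $u$.

Let $I=[s,t]\subset[0,T^*)$, and let $\bar c\in C(I;H^3)$ solve
$$\mathcal L\bar c=0,\qquad\bar c(s)=c(s).$$
Thus $\bar c$ is transported by the actual flow but is not consumed. By comparison, $0\le c\le\bar c\le M$. The difference $z=\bar c-c$ satisfies $0\le z\le M$, $z(s)=0$ and $\mathcal Lz=nf(c)$. Testing by $z$ gives
$$
\int_I\!\int|\nabla z|^2\le Mf_\infty\mu\,|I|.\tag{5.5}
$$

Next put $\tilde h=1+M^2-\bar c^{\,2}$. Then $1\le\tilde h\le1+M^2$ and $\mathcal L\tilde h=2|\nabla\bar c|^2$. Identity (2.3), with $\Phi(w)=w^2$, $\rho=z$ and weight $\tilde h$, gives
$$
\mathcal L(z^2/\tilde h)\le2(z/\tilde h)\,nf(c)-2(z/\tilde h)^2|\nabla\bar c|^2 .
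$$
Integrating, and using $z(s)=0$, we obtain
$$
\int_I\!\int z^2|\nabla\bar c|^2\le(1+M^2)^2Mf_\infty\mu\,|I|.\tag{5.6}
$$

Split $b=b_1+b_2$ with
$$
b_1=\chi(\bar c)\nabla\bar c+g_1,\qquad b_2=-\chi(c)\nabla z+\big(\chi(c)-\chi(\bar c)\big)\nabla\bar c .
$$
Since $\chi$ is Lipschitz on $[0,M]$, (5.5) and (5.6) give $\int_I\|b_2\|_2^2\le C|I|$.

The weight $\bar h(t')=e^{\gamma t'}Y(\bar c(t'))$ satisfies $1\le\bar h\le e^{\gamma T^*}\max Y$. By (5.1),
$$
\mathcal L\bar h=\Big[\gamma+\Big(\frac p4|\chi(\bar c)|^2+2\varepsilon\Big)|\nabla\bar c|^2\Big]\bar h\ge\frac p4|b_1|^2\bar h .
$$
So (W) holds on every $[0,T]\subset[0,T^*)$, with the same $p>1$ and $B$.

Return to (5.2), where $w\le n$. Proposition 3 and (2.8) give, on $[0,T^*)$,
$$
\int w^{q+1}\le2N^q\mu+C\omega(N)\int w^{q-2}|\nabla w|^2 .
$$
For large $N$ the last term is absorbed in (5.2). This proves (5.3), and hence (5.4).

In the plane $L^q\subset H^{-1}$ for $1<q<2$. Therefore
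$$
\frac12\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2\le C\|F\|_q\|u\|_{H^1}.
$$
By (5.4) and Gronwall's lemma, $\|u\|_2$ is bounded on $[0,T^*)$. This contradicts Theorem B(a). ∎

## 6. Proof of Theorem B(b) and (c)

We use two classical facts in $\mathbb R^2$.

- Nash's estimate: a nonnegative subsolution of $\mathcal Lc\le0$ satisfies $\|c(t)\|_\infty\le Ct^{-1/2}\|c_0\|_2$, with $C$ independent of the divergence-free drift (see [4]).
- The Sobolev inequality $\|v\|_r\le C\sqrt r\,\|v\|_{H^1}$, with $C$ independent of $r\in[2,\infty)$ [12].

**Reduction to a fixed time interval.** Choose $M_0\in(0,M]$ with $\chi_\infty M_0\le2\pi$. By Nash's estimate there is $T_0$, depending only on $M_0$ and $\|c_0\|_2$, such that $c(T_0)\le M_0$ whenever $T^*>T_0$. Theorem A, applied from time $T_0$, then gives $T^*=\infty$. So it suffices to prove $T^*>T_0$.

Let $T<T^*$ with $T\le T_0$.

**The force $ng_2$.** We argue as in [8]. Apply (2.6) with $h=1$ and $\Phi(n)=n-\log(1+n)$. Mass conservation and Young's inequality give
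$$
\int\frac{|\nabla n|^2}{(1+n)^2}\le2\frac d{dt}\int\log(1+n)+\int\frac{n^2|b|^2}{(1+n)^2}.
$$
The last integral is at most $C\|\nabla c\|_2^2+C\mu$, and $0\le\int\log(1+n)\le\mu$. By (2.1),
$$\int_0^T\!\!\int\frac{|\nabla n|^2}{(1+n)^2}\le C.$$

Set $r(t)=2+\log(1+\|n(t)\|_2)$. The last bound and (2.7) give $\int_0^Tr\,dt\le C$. For the conjugate exponent $r'$, interpolation gives
$$\|n\|_{r'}\le\mu^{1-2/r}\|n\|_2^{2/r}\le e^2(1+\mu).$$
Hence $\int n|u|\le C\sqrt r\,\|u\|_{H^1}$.

The energy identity for $u$ now yields
$$
\frac d{dt}\|u\|_2^2\le C\big(\|u\|_2^2+r(t)+\theta^2\|n\nabla c\|_2^2\big).
$$
So there is $A_0>\|u_0\|_2$, independent of $\theta$ and $T$, such that
$$
\sup_{[0,T]}\|u\|_2^2\le A_0^2\big(1+\theta^2\|n\nabla c\|^2_{L^2((0,T)\times\mathbb R^2)}\big).\tag{6.1}
$$

**Continuity argument.** Put $\theta_0=(1+C_*(2A_0))^{-1}$, with $C_*$ from Proposition 4, and let $|\theta|\le\theta_0$. If $\|u\|_2\le2A_0$ on $[0,T]$, then Proposition 4 and (6.1) improve this to $\|u\|_2\le\sqrt2A_0$.

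By continuity, the bound holds on $[0,\min(T^*,T_0))$. Theorem B(a) then excludes $T^*\le T_0$. This proves (b).

**Part (c).** Write $n=\varepsilon\tilde n$. Then $(\tilde n,c,u)$ solves (1.1) with data $(n_0,c_0,u_0)$ and with $(\theta,f,g_2)$ replaced by $(\varepsilon,\varepsilon f,\varepsilon g_2)$. The number $\theta_0\le1$ depends on $f$ and $g_2$ only through upper bounds for $f_\infty$ and $\|g_2\|_\infty$. So (b) applies whenever $0<\varepsilon\le\theta_0$. ∎
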